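\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,array}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question*}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cst}{\mathcal C_{\mathrm{st}}}
\newcommand{\ust}{u_{\mathrm{st}}}
\newcommand{\loc}{\mathrm{loc}}
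\newcommand{\be}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\let\ge\geqslant
\let\le\leqslant

\title[The compressible Stokes conjecture]{A short proof of the Stokes conjecture for compressible gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35B65, 76B15}

\begin{document}

\begin{abstract}
Stokes predicted in 1880 that the highest steady gravity wave has a crest angle of $120^\circ$. For an incompressible fluid this is a theorem of Amick, Fraenkel and Toland and of Plotnikov, which V\u{a}rv\u{a}ruc\u{a} and Weiss later freed from assumptions of symmetry and monotonicity. Du and Yang [arXiv:2410.04178] extended it to subsonic compressible flow and classified the stagnation points of variational solutions.

We give a short self-contained proof of the three main theorems of Du and Yang, under the same hypotheses. An identity for the determinant of the stress tensor replaces their perimeter estimates and isoperimetric argument. One differential inequality replaces their three monotonicity formulas, and a linear ordinary differential equation replaces the concentration-cancellation theory of Evans and M\"uller. The Stokes conjecture itself is obtained without any frequency analysis.
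\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and setting}

The \emph{Stokes conjecture} \cite{St} asserts that the surface of a steady irrotational gravity wave has a symmetric corner of $120^\circ$ wherever the fluid on it is at rest relative to the wave. It was settled for incompressible waves in \cite{AFT,Pl}, and in a more general local form in \cite{VW11}. Du and Yang \cite{DY} proved it for compressible waves. Their proof passes through sets of finite perimeter, three monotonicity formulas and a compensated compactness theorem from the theory of vortex sheets. This suggests the following question.

\begin{question*}
\textit{Can the shape of a compressible wave at a stagnation point be derived from the balance of momentum by elementary means?}
\end{question*}

We show that it can. Apart from textbook facts on Sobolev functions, the only result we quote is the Schoenflies theorem, which is needed to interpret the hypothesis of Theorem~\ref{thm.C}.

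\subsection{The equations for a steady compressible wave}

The setting is that of \cite{DY}. The pressure is a $C^1$ function $p(\rho)$ of the density with $p'>0$, and it is $C^2$ near the surface density $\bar\rho_0>0$. Let $h(\rho)=\int_{\bar\rho_0}^\rho p'(\tau)\tau^{-1}\dd\tau$ be the enthalpy and $g$ the gravitational constant. A steady plane flow with velocity $\mathbf v$ has a stream function $\psi$, with $\nabla\psi=(-\rho\mathbf v_2,\rho\mathbf v_1)$. It is assumed positive in the fluid and is extended by zero to the air. For irrotational flow,
\begin{equation}\label{eq.physical}
\dv\Bigl(\frac{\nabla\psi}{\rho}\Bigr)=0,\qquad
\frac{|\nabla\psi|^2}{2\rho^2}+h(\rho)=g\,(x_2^{\rm st}-x_2)\qquad\text{in }\{\psi>0\},
\end{equation}
and $\rho=\bar\rho_0$ on the free surface. The fluid lies below the stagnation level $x_2=x_2^{\rm st}$.

\subsection{The normalized free boundary problem}

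We reflect in the stagnation level and set
\begin{equation}\label{eq.normalize}
u(x_1,x_2):=\frac{\psi(x_1,x_2^{\rm st}-x_2)}{\bar\rho_0\sqrt{2g}}.
\end{equation}
With $t=|\nabla u|^2$ and $s=x_2$, Bernoulli's law in \eqref{eq.physical} becomes $g\bar\rho_0^2t/\rho^2+h(\rho)=gs$. By the implicit function theorem it has a $C^2$ solution $\rho(t,s)$ with $\rho(0,0)=\bar\rho_0$ on a small rectangle $\mathcal R$ centered at the origin. This is the subsonic branch. The function $A:=\bar\rho_0/\rho$ satisfies
\begin{equation}\label{eq.A}
A\in C^2(\mathcal R),\qquad A(0,0)=1,\qquad A_t(0,0)=g/p'(\bar\rho_0)>0,
\end{equation}
and we use nothing else about the pressure law. In a bounded domain $\Omega\subset\R^2$ meeting $\{x_2=0\}$, the problem now reads
\begin{equation}\label{eq.problem}
\left\{
\begin{aligned}
&\dv\bigl(A(|\nabla u|^2,x_2)\nabla u\bigr)=0&&\text{in }\Omega\cap\{u>0\},\\
&|\nabla u|^2=x_2&&\text{on }\Omega\cap\partial\{u>0\}.
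\end{aligned}
\right.
\end{equation}

\section{Main results and overview of the approach}

\subsection{Main results}

Subsonic variational and weak solutions of \eqref{eq.problem} are defined in Section~\ref{sec.prelim}. As in \cite{DY}, we assume that each point of $\Omega\cap\{x_2=0\}$ has a neighborhood in which, for some constant $C_0$,
\begin{equation}\label{eq.growth}
|\nabla u|^2\le C_0\,x_2^+\qquad\text{a.e.}
\end{equation}
Write $\chi:=\chi_{\{u>0\}}$. The set of stagnation points and its subset of full weighted density are
\[
S:=\Omega\cap\partial\{u>0\}\cap\{x_2=0\},\qquad
\Sigma:=\Bigl\{x^0\in S:\lim_{r\to0^+}r^{-3}\int_{B_r(x^0)}x_2\chi=\frac23\Bigr\}.
\]
Let $\theta$ be the polar angle and $\Cst:=\{x\ne0:\pi/6<\theta<5\pi/6\}$. The limiting profiles are
\[
\ust:=\frac{\sqrt2}{3}|x|^{3/2}\cos\Bigl(\frac32\Bigl(\theta-\frac\pi2\Bigr)\Bigr)\chi_{\Cst},
\qquad
\cP_N:=\sqrt{\frac2\pi}\,|x|^N|\sin N\theta|\,\chi_{\{x_2>0\}}.
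\]
For $x^0\in S$ put $u_r(x):=r^{-3/2}u(x^0+rx)$ and $\chi_r(x):=\chi(x^0+rx)$. We write $(u_r,\chi_r)\to(u_0,\chi_0)$ if, as $r\to0^+$, the functions $u_r$ converge to $u_0$ locally uniformly and strongly in $W^{1,2}_\loc(\R^2)$, and $\chi_r\to\chi_0$ in $L^1_\loc(\R^2)$.

\begin{maintheorem}\label{thm.A}
Let $u$ be a subsonic weak solution for which \eqref{eq.growth} holds. Suppose that each stagnation point has a neighborhood that meets only finitely many components of $\Omega\cap\{u=0\}$. Then $S$ is locally finite in $\Omega$, and $(u_r,\chi_r)\to(\ust,\chi_{\Cst})$ at every point of $S$.
\end{maintheorem}

\begin{maintheorem}\label{thm.B}
Let $u$ be a subsonic variational solution for which \eqref{eq.growth} holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $S$ is at most countable, its accumulation points in $\Omega$ lie in $\Sigma$, and $\Sigma$ is locally finite in $\Omega$.
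\item If $x^0\in S\setminus\Sigma$, then $(u_r,\chi_r)\to(\ust,\chi_{\Cst})$.
\item If $x^0\in\Sigma$, then $(u_r,\chi_r)\to(0,\chi_{\{x_2>0\}})$, and there is an integer $N\ge2$ such that
\begin{equation}\label{eq.degenerate}
v_r(x):=\frac{u(x^0+rx)}{\bigl(r^{-1}\int_{\partial B_r(x^0)}u^2\dd\cH^1\bigr)^{1/2}}\to\cP_N(x),
\qquad
\frac{u(x^0+rx)}{r^\beta}\to0\quad\text{for all }\beta<N,
\end{equation}
strongly in $W^{1,2}_\loc(\R^2)$ as $r\to0^+$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{thm.C}
Let $u$ be a subsonic variational solution for which \eqref{eq.growth} holds. Suppose that near $x^0\in S$ the free boundary is an embedded continuous curve $\sigma:(-\tau_0,\tau_0)\to\R^2$ with $\sigma(0)=x^0$. Then $x^0\notin\Sigma$, the point $x^0$ is isolated in $S$, and $(u_r,\chi_r)\to(\ust,\chi_{\Cst})$. Moreover, the two limits
\[
\lim_{\tau\to0^\pm}\frac{\sigma(\tau)-x^0}{|\sigma(\tau)-x^0|}
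\]
exist and are $(\sqrt3/2,1/2)$ and $(-\sqrt3/2,1/2)$ in some order. In particular, the secant slopes of the two branches tend to $1/\sqrt3$ and $-1/\sqrt3$.
\end{maintheorem}

\begin{remark}
After the substitution \eqref{eq.normalize}, these are Theorems A, B and C of \cite{DY}. The proof gives slightly more: at every point of $S\setminus\Sigma$ the whole topological free boundary is tangent to $\partial\Cst$, with no topological hypothesis (Proposition~\ref{prop.tangent}). Our argument is two-dimensional. It does not address the auxiliary formulas that \cite{DY} also derives in higher dimensions.
\end{remark}

\subsection{Ideas of the proof}

A variational solution satisfies the balance of momentum $\dv T=f\be_2$, where $T$ is the stress tensor and $f\approx\chi$ is the weight of the fluid. Gravity has no horizontal component, so the first row of $T$ has a Lipschitz potential $\Phi$, the \emph{flow force function}. Multiplying the second row by $\Phi$ gives
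\[
\dv(\Phi\,T\be_2)-\Phi f=\det T\approx x_2^2\chi^2-|\nabla u|^4.
\]
This identity bounds the volume of fluid from below near each free boundary point, which excludes cusps. Its left side passes to weak limits, which gives strong compactness of the phase $\chi$.

Next, we differentiate the Weiss energy with the degree of homogeneity $k$ left as a parameter. After a square is completed, the one delicate compressible error does not depend on $k$. The choice $k=3/2$ then gives homogeneity of blow-ups, and two other choices give a lower bound for the frequency and its almost monotonicity.

At a point of $\Sigma$, we identify the weak limit $v$ of $v_r$ \emph{before} proving strong convergence. The product $(x\cdot\nabla v_r)\,\partial_\theta v_r$ is asymptotically harmonic, and its first factor converges strongly. Hence $\partial_\theta(v^2)$ is harmonic, and this determines $v$. Strong convergence follows by comparing norms.

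Finally, at a point of $\Sigma$ the hypotheses of Theorems~\ref{thm.A} and~\ref{thm.C} would force the fluid to fill a sector wider than $120^\circ$. An explicit barrier shows that this contradicts \eqref{eq.growth}. These two theorems therefore do not depend on Section~\ref{sec.degenerate}. Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\caption{Comparison with the proof of Du and Yang}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.38\textwidth}>{\raggedright\arraybackslash}p{0.32\textwidth}@{}}
\toprule
\textbf{Step}&\textbf{In \cite{DY}}&\textbf{Here}\\
\midrule
Phase compactness&Perimeter bound, $BV$ compactness&Identity \eqref{eq.det}\\
Exclusion of cusps&Perimeter bound, weighted isoperimetric inequality&Identity \eqref{eq.det}\\
Monotonicity&Weiss, modified Weiss and modified frequency formulas&Inequality \eqref{eq.weiss}\\
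Profile at $\Sigma$&Concentration-cancellation, then the angular analysis of \cite{VW11}&A linear ODE\\
Exclusion of $\Sigma$&The full frequency analysis&A barrier\\
\bottomrule
\end{tabular}
\end{table}

\subsection{History and background}

The blow-up approach to the conjecture is due to V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW11} and builds on the monotonicity formula of Weiss \cite{We}. From \cite{VW11} we take the frequency corrected by the volume of air, the computation of the Stokes profile, and the idea of proving local finiteness of $\Sigma$ by a frequency bound at nearby points. From \cite{DY} we take three devices: the hydrostatic weight $b$ together with the favorable sign in \eqref{eq.coeff}; an $r$-dependent shift of the exponent $3/2$, which also appears in \cite{DYv}; and the use of circles in Lemma~\ref{lem.components}. Weiss energies with a free degree were used by Garofalo and Petrosyan \cite{GP} for the thin obstacle problem.

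The flow force is a classical invariant of steady waves \cite{BL}, and its potential was used by Basu \cite{Ba} to reformulate the irrotational problem. The weak continuity of $\det T$ is an elementary case of the div--curl lemma of Murat and Tartar \cite{Mu}. Our barrier is an explicit form of Oddson's boundary point principle \cite{Od}, which was used in \cite{Va,VW12} to exclude flat crests of incompressible waves whose vorticity has a favorable sign.

In the incompressible case, cusps were excluded under \eqref{eq.growth} by McCurdy \cite{Mc}, and with vorticity by Du, Pu and Yang \cite{DPY}. For the Bernoulli problem without gravity, Kriventsov and Weiss \cite{KW} proved non-degeneracy of the support of variational solutions. They also obtained strong convergence of frequency blow-ups with a one-dimensional limit, in dimensions where the Evans--M\"uller theorem \cite{EM} is unavailable. De Philippis, Hirsch and Nahon \cite{DHN} gave another proof of non-degeneracy in the plane, and derived Lipschitz bounds from the Hopf differential, which we use in Section~\ref{sec.degenerate}. Du, Yang and Zhang \cite{DYZ} adapted that method to show that \eqref{eq.growth} is automatic for incompressible waves; their blow-up analysis then relies on \cite{VW11}. Axisymmetric compressible flows are treated in \cite{DYa}. We know of no earlier proof of Theorems~\ref{thm.A}--\ref{thm.C} other than \cite{DY}.

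\section{Notation and preliminaries}\label{sec.prelim}

\subsection{Subsonic variational and weak solutions}

Set
\[
F(t,s):=\int_0^tA(\tau,s)\dd\tau,\qquad\lambda(s):=\int_0^s\frac{\mathrm d\tau}{A(0,\tau)}.
\]
These are the functions so named in \cite{DY}, multiplied by $\bar\rho_0$. When arguments are omitted, $A$, $F$ and their derivatives are evaluated at $(|\nabla u|^2,x_2)$, and $\lambda$ at $x_2$. We write
\[
a:=A(|\nabla u|^2,x_2),\qquad b:=A(0,x_2),
\]
\[
T:=(F+\lambda\chi)\Id-2a\,\nabla u\otimes\nabla u,\qquad f:=F_s+\lambda'\chi.
\]

\begin{definition}
A \emph{subsonic variational solution} is a nonnegative function $u\in W^{1,2}_\loc(\Omega)\cap C^0(\Omega)\cap C^2(\{u>0\})$ with the following properties. It vanishes on $\{x_2\le0\}$. Locally in $\Omega$, the pair $(|\nabla u|^2,x_2)$ lies a.e.\ in a compact subset of $\mathcal R$. The equation $\dv(a\nabla u)=0$ holds in $\{u>0\}$. Finally, the energy $\int(F+\lambda\chi)$ is stationary under domain variations, that is, $\int(T:D\phi+f\phi_2)=0$ for all $\phi\in C^1_c(\Omega;\R^2)$. Equivalently,
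\begin{equation}\label{eq.momentum}
\dv T=f\be_2\qquad\text{in }\mathcal D'(\Omega).
\end{equation}
\end{definition}

In \cite{DY} it is also required that $\nabla u\to0$ at points of $S$, which follows from \eqref{eq.growth}.

\begin{definition}
A \emph{subsonic weak solution} is a subsonic variational solution for which $\cH^1$-a.e.\ point of $\Omega\cap\partial\{u>0\}\cap\{x_2>0\}$ is \emph{regular}. This means that near the point the free boundary is a $C^{2,\alpha}$ curve, $\{u>0\}$ lies on exactly one side of it, and $u$ is $C^1$ up to the curve from that side.
\end{definition}

\subsection{Standing assumptions}

From now on $u$ is a subsonic variational solution satisfying \eqref{eq.growth}, and $x^0=0\in S$. We work in a disc $B_{2r_0}\Subset\Omega$ on which \eqref{eq.growth} holds. Unless stated otherwise, the constants $c,C>0$ and those in $O(\cdot)$ depend only on $C_0$ and $A$. We decrease $r_0$ finitely many times, depending only on the same data. Thus the constants and $r_0$ can be chosen uniformly for all stagnation points near a given one.

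Since $\nabla u=0$ a.e.\ on $\{u=0\}$, the growth bound and vertical integration give
\begin{equation}\label{eq.basic}
|\nabla u|^2\le C_0x_2\chi,\qquad u\le C(x_2^+)^{3/2}.
\end{equation}
By \eqref{eq.A} we have $a,b=1+O(|x|)$, so we may assume $\frac34\le a,b\le2$. Moreover,
\begin{equation}\label{eq.coeff}
|a-b|\le C|\nabla u|^2,\qquad a|\nabla u|^2-F=\int_0^{|\nabla u|^2}\tau A_t(\tau,x_2)\dd\tau\ge c|\nabla u|^4.
\end{equation}
We shall use the divergence theorem in the following form, which is proved by testing with radial cutoffs. If a vector field $X$ and its distributional divergence are bounded, then $\int_{B_s(z)}\dv X=\int_{\partial B_s(z)}X\cdot\nu\dd\cH^1$ for a.e.\ $s$.

\subsection{Two identities}

\begin{lemma}\label{lem.identities}
The following hold in $B_{2r_0}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\int a\nabla u\cdot\nabla\xi=0$ for every compactly supported Lipschitz function $\xi$ that vanishes on $\{u=0\}$. In particular,
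\begin{equation}\label{eq.energy}
\dv(a\,u\nabla u)=a|\nabla u|^2.
\end{equation}
\item There is a Lipschitz function $\Phi$, vanishing on $\{x_2\le0\}$, with $\nabla\Phi=(-T_{12},T_{11})$. It satisfies
\begin{equation}\label{eq.det}
\dv(\Phi\,T\be_2)=\det T+\Phi f.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $(\xi^\pm-\varepsilon)^+$ have compact support in $\{u>0\}$. Test the equation with them and let $\varepsilon\to0$. The choice $\xi=\zeta u$ with $\zeta\in C_c^\infty$ gives \eqref{eq.energy}.

(ii) By \eqref{eq.momentum}, the bounded field $(-T_{12},T_{11})$ is curl free in a disc, and it vanishes for $x_2<0$. This gives $\Phi$. Since $\nabla\Phi\cdot T\be_2=\det T$ and $\dv(T\be_2)=f$, the product rule gives \eqref{eq.det}.
\end{proof}

Along with $u_r$ and $\chi_r$, define $a_r:=a(r\,\cdot)$, $f_r:=f(r\,\cdot)$, $T_r:=r^{-1}T(r\,\cdot)$ and $\Phi_r:=r^{-2}\Phi(r\,\cdot)$. Then \eqref{eq.momentum}, \eqref{eq.basic} and Lemma~\ref{lem.identities} hold unchanged for the rescaled quantities. Taylor expansion of $A$, $F$ and $\lambda$, combined with \eqref{eq.basic}, gives
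\begin{equation}\label{eq.expansion}
\begin{gathered}
T_r=(|\nabla u_r|^2+x_2\chi_r)\Id-2\nabla u_r\otimes\nabla u_r+O(rx_2^2\chi_r),\qquad f_r=(1+O(rx_2))\chi_r,\\
\det T_r=x_2^2\chi_r-|\nabla u_r|^4+O(rx_2^3\chi_r).
\end{gathered}
\end{equation}
For the last formula, note that the leading part of $T_r$ has eigenvalues $x_2\chi_r\pm|\nabla u_r|^2$.

\section{A monotonicity formula with a free parameter}

Write $\dot w:=x\cdot\nabla w$ and $\av{w}=\av{w}_r:=r^{-1}\int_{\partial B_r}w\dd\cH^1$. Let $\gamma:=\chi_{\{x_2>0\}}-\chi$ be the indicator of the air in the upper half-plane. For $0<r\le r_0$ and $k\ge0$, set
\[
I(r):=\int_{B_r}a|\nabla u|^2,\qquad G(r):=\int_{B_r}\lambda\gamma,\qquad J(r):=\av{bu^2}_r,
\]
\[
W_k:=I-G-kJ,\qquad Q_k(r):=\av{(\dot u-ku)^2}_r.
\]
The functions $I$, $G$, $J$ are nonnegative, Lipschitz and $O(r^3)$. Below, $W_k'$ always denotes the derivative in $r$ at fixed $k$.

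\begin{proposition}\label{prop.weiss}
There is $C_1>0$ such that, for a.e.\ $r\in(0,r_0)$ and all $k\ge0$ simultaneously,
\begin{gather}
rW_k'\ge3W_k+Q_k+(2k-3)(I-kJ)-C_1r(I+G+kJ),\label{eq.weiss}\\
|I-kJ|+|rJ'-2kJ|\le C\sqrt{JQ_k}+C(1+k)rJ.\label{eq.CS}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step I: identities not involving $k$.} By \eqref{eq.energy} and by differentiation of $J$,
\begin{equation}\label{eq.IJ}
I=\av{au\dot u},\qquad rJ'=2\av{bu\dot u}+O(r)J
\end{equation}
for a.e.\ $r$. Subtracting the hydrostatic stress $\lambda(x_2^+)\Id$ from $T$, we obtain
\begin{equation}\label{eq.reduced}
\widetilde T:=(F-\lambda\gamma)\Id-2a\,\nabla u\otimes\nabla u,\qquad\dv\widetilde T=(F_s-\lambda'\gamma)\be_2.
\end{equation}
Hence, in $B_r$,
\[
\dv(\widetilde Tx)=2(F-a|\nabla u|^2)+x_2F_s-(2\lambda+x_2\lambda')\gamma
=-3\lambda\gamma+O(r)\bigl(|\nabla u|^2+\lambda\gamma\bigr).
\]
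The flux of $\widetilde Tx$ through $\partial B_r$ is $r^2\av{F-\lambda\gamma}-2\av{a\dot u^2}$. Since $r(I-G)'=r^2\av{a|\nabla u|^2-\lambda\gamma}$, the divergence theorem gives, for a.e.\ $r$,
\begin{equation}\label{eq.pohozaev}
r(I-G)'=2\av{a\dot u^2}+r^2\av{a|\nabla u|^2-F}-3G+O(r)(I+G).
\end{equation}

\emph{Step II: completing the square.} By \eqref{eq.IJ},
\[
I-kJ=\av{au(\dot u-ku)}+k\av{(a-b)u^2},\qquad rJ'-2kJ=2\av{bu(\dot u-ku)}+O(r)J,
\]
so \eqref{eq.CS} follows from the Cauchy--Schwarz inequality. Combining \eqref{eq.IJ} with \eqref{eq.pohozaev}, we find
\begin{align*}
rW_k'={}&2\av{(\dot u-ku)(a\dot u-kbu)}+r^2\av{a|\nabla u|^2-F}\\
&+2k(I-kJ)-3G+O(r)(I+G+kJ).
\end{align*}
Because $b\ge\frac34$,
\[
2(\dot u-ku)(a\dot u-kbu)=2b(\dot u-ku)^2+2(a-b)\dot u(\dot u-ku)\ge(\dot u-ku)^2-2(a-b)^2\dot u^2.
\]
By \eqref{eq.basic} and \eqref{eq.coeff}, we have $2(a-b)^2\dot u^2\le Cr^3|\nabla u|^4\le r^2(a|\nabla u|^2-F)$ on $\partial B_r$ if $r_0$ is small. Finally, $2k(I-kJ)-3G=3W_k+(2k-3)(I-kJ)$. This proves \eqref{eq.weiss}.
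\end{proof}

\begin{corollary}\label{cor.homogeneous}
We have $\int_{B_{r_0}}|x|^{-5}(\dot u-\frac32u)^2\dd x<\infty$.
\end{corollary}

\begin{proof}
The function $r^{-3}W_{3/2}$ is bounded, and \eqref{eq.weiss} gives $(r^{-3}W_{3/2})'\ge r^{-4}Q_{3/2}-C$.
\end{proof}

\section{The blow-up analysis}

\subsection{A lower density bound}

The exponent in the next lemma plays no role. What matters is that the bound does not depend on $r$.

\begin{lemma}\label{lem.density}
Let $0<r\le r_0$ and $z\in\partial\{u_r>0\}$ with $|z|\le1$. Then
\[
\int_{B_s(z)}x_2\chi_r\ge cs^9\qquad\text{for }0<s<1.
\]
\end{lemma}

\begin{proof}
We drop the subscript $r$. If $r_0$ is small, \eqref{eq.basic} and \eqref{eq.expansion} show that in $B_2$
\[
|T|\le Cx_2\chi,\qquad\tfrac12\chi\le f\le2\chi,\qquad\det T+2C_0x_2a|\nabla u|^2\ge\tfrac12x_2^2\chi.
\]
Put $m(s):=\int_{B_s(z)}\chi$ and $M(s):=\int_{B_s(z)}x_2\chi$. Then $M(s)>0$, since $z\in\partial\{u>0\}$. The divergence theorem for $T\be_2$ gives
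\begin{equation}\label{eq.weight}
m\le CM'\qquad\text{a.e.}
\end{equation}
We have $u(z)=0$ and $|\nabla u|+|\nabla\Phi|\le C\chi$. Morrey's inequality $\operatorname{osc}_{B_s}w\le Cs^{1/2}\|\nabla w\|_{L^4(B_s)}$ therefore yields $u+|\Phi-\Phi(z)|\le Cm(s)^{1/4}$ on $\overline{B_s(z)}$. Consider the field
\[
X:=(\Phi-\Phi(z))\,T\be_2+2C_0x_2\,a\,u\nabla u.
\]
On $\overline{B_s(z)}$ it satisfies $|X|\le Cm(s)^{1/4}x_2\chi$. By \eqref{eq.energy} and \eqref{eq.det}, in the same disc,
\begin{align*}
\dv X&=\det T+2C_0x_2a|\nabla u|^2+(\Phi-\Phi(z))f+2C_0a\,u\,\partial_2u\\
&\ge\tfrac12x_2^2\chi-Cm(s)^{1/4}\chi.
\end{align*}
Hence $\int_{B_s(z)}x_2^2\chi\le Cm^{1/4}(m+M')$ for a.e.\ $s$. The Cauchy--Schwarz inequality and \eqref{eq.weight} now give
\[
M^2\le m\int_{B_s(z)}x_2^2\chi\le C(M')^{9/4}.
\]
Thus $(M^{1/9})'\ge c$ a.e., and the lemma follows by integration.
\end{proof}

\subsection{The two blow-up limits}

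\begin{proposition}\label{prop.dichotomy}
If $0\notin\Sigma$, then $(u_r,\chi_r)\to(\ust,\chi_{\Cst})$. If $0\in\Sigma$, then $(u_r,\chi_r)\to(0,\chi_{\{x_2>0\}})$ and $\Phi_r\to\frac12(x_2^+)^2$ locally uniformly.
\end{proposition}

\begin{proof}
Let $r_j\to0$, and write $j$ for the subscript $r_j$. Along a subsequence, $u_j\to u_0$ and $\Phi_j\to\Phi_0$ locally uniformly, while $\nabla u_j\rightharpoonup\nabla u_0$ and $\chi_j\rightharpoonup\chi_0$ weakly-$*$ in $L^\infty_\loc$. Clearly $\chi_0=1$ on $\{u_0>0\}$, and $u_0=\chi_0=0$ on $\{x_2\le0\}$.

\emph{Step I: convergence of the gradients.} Since $a_j\to1$ in $L^\infty_\loc$, the limit $u_0$ is harmonic in $\{u_0>0\}$. As in Lemma~\ref{lem.identities}, it follows that $\dv(u_0\nabla u_0)=|\nabla u_0|^2$. Hence, for $\zeta\in C_c^\infty(\R^2)$,
\[
\int\zeta a_j|\nabla u_j|^2=-\int a_ju_j\nabla u_j\cdot\nabla\zeta\longrightarrow-\int u_0\nabla u_0\cdot\nabla\zeta=\int\zeta|\nabla u_0|^2.
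\]
Thus $\nabla u_j\to\nabla u_0$ in $L^2_\loc$, and by boundedness also in $L^4_\loc$.

\emph{Step II: convergence of the phases.} By \eqref{eq.expansion}, $f_j\rightharpoonup\chi_0$ and
\[
T_j\rightharpoonup T_0:=(|\nabla u_0|^2+x_2\chi_0)\Id-2\nabla u_0\otimes\nabla u_0.
\]
So $\dv T_0=\chi_0\be_2$ and $\nabla\Phi_0=(-(T_0)_{12},(T_0)_{11})$. By \eqref{eq.det}, in the sense of distributions,
\[
\det T_j=\dv(\Phi_jT_j\be_2)-\Phi_jf_j\longrightarrow\dv(\Phi_0T_0\be_2)-\Phi_0\chi_0=\det T_0=x_2^2\chi_0^2-|\nabla u_0|^4.
\]
On the other hand, \eqref{eq.expansion} gives $\det T_j\rightharpoonup x_2^2\chi_0-|\nabla u_0|^4$. Therefore $\chi_0^2=\chi_0$. Consequently $(\chi_j-\chi_0)^2=\chi_j-2\chi_j\chi_0+\chi_0\rightharpoonup0$, so $\chi_j\to\chi_0$ in $L^1_\loc$.

\emph{Step III: classification.} On a connected open subset of $\{x_2>0\}$ where $u_0$ vanishes, the equation $\dv T_0=\chi_0\be_2$ reads $x_2\nabla\chi_0=0$. There $\chi_0$ is identically $0$ or identically $1$. If $u_0\equiv0$, Lemma~\ref{lem.density} with $z=0$ excludes the value $0$. In that case $\chi_0=\chi_{\{x_2>0\}}$, $T_0=x_2^+\Id$ and $\Phi_0=\frac12(x_2^+)^2$.

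Suppose that $u_0\not\equiv0$. By Corollary~\ref{cor.homogeneous}, for each $R>0$,
\[
\int_{B_R}|x|^{-5}(\dot u_j-\tfrac32u_j)^2=\int_{B_{Rr_j}}|x|^{-5}(\dot u-\tfrac32u)^2\longrightarrow0,
\]
so $u_0$ is homogeneous of degree $3/2$. By harmonicity, each component of $\{u_0>0\}$ is a sector $\alpha<\theta<\alpha+2\pi/3$ in which $u_0=\kappa|x|^{3/2}\sin\frac32(\theta-\alpha)$ with $\kappa>0$. The upper half-plane has room for only one such sector. In it, $\frac94\kappa^2|x|=|\nabla u_0|^2\le C_0x_2$, so both bounding rays lie in $\{x_2>0\}$.

Since $\dv T_0$ is bounded, $T_0\nu$ does not jump across either ray. This says that $x_2-|\nabla u_0|^2=x_2\chi_0^{\rm out}$, where $\chi_0^{\rm out}\in\{0,1\}$ is the value of $\chi_0$ on the outer side. As $\kappa>0$, we get $\chi_0^{\rm out}=0$ for both rays, and
\[
\tfrac94\kappa^2=\sin\alpha=\sin(\alpha+2\pi/3).
\]
Thus $\alpha=\pi/6$ and $\kappa=\sqrt2/3$, that is, $(u_0,\chi_0)=(\ust,\chi_{\Cst})$.

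\emph{Step IV: uniqueness.} For the two possible limits, $\int_{B_1}x_2\chi_0$ equals $2/3$ and $\sqrt3/3$ respectively. The function $r\mapsto\int_{B_1}x_2\chi_r$ is continuous, so its cluster values at $0$ form a connected set. Hence only one of the two limits occurs, and the definition of $\Sigma$ says which.
\end{proof}

We call the points of $S\setminus\Sigma$ \emph{non-degenerate} and those of $\Sigma$ \emph{degenerate}.

\section{Non-degenerate stagnation points}

\begin{proposition}\label{prop.tangent}
Let $0\in S\setminus\Sigma$. As $x\to0$ in $\partial\{u>0\}\setminus\{0\}$, the direction $x/|x|$ can cluster only at $(\pm\sqrt3/2,1/2)$. In particular, $0$ is isolated in $S$.
\end{proposition}

\begin{proof}
Let $r_jz_j\in\partial\{u>0\}$ with $r_j\to0$, $|z_j|=1$ and $z_j\to z$. Then $\ust(z)=\lim u_{r_j}(z_j)=0$, so $z\notin\Cst$. Passing to the limit in Lemma~\ref{lem.density} at the points $z_j$ gives $\int_{B_s(z)\cap\Cst}x_2>0$ for all $s\in(0,1)$. Hence $z\in\partial\Cst$.
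\end{proof}

\section{Degenerate stagnation points}\label{sec.degenerate}

This section is needed only for Theorem~\ref{thm.B}.

\subsection{The frequency}

We have $J(r)>0$ for $0<r\le r_0$. Otherwise $\xi=u\chi_{B_r}$ would be admissible in Lemma~\ref{lem.identities}(i), and $u$ would vanish in $B_r$. We may therefore define
\[
\cN(r):=\frac{I(r)-G(r)}{J(r)}.
\]

\begin{proposition}\label{prop.frequency}
Let $0\in\Sigma$. Then $\cN(r)\ge\frac32-5C_1r$ for $0<r\le r_0$, and $N:=\cN(0^+)$ exists in $[\frac32,\infty)$. The function $q(r):=Q_{\cN(r)}(r)/J(r)$ satisfies $\int_0^{r_0}q(r)\,r^{-1}\dd r<\infty$.
\end{proposition}

\begin{proof}
Put $k_0(r):=\frac32-5C_1r$. We may assume $k_0\ge1$. Since $I+G+kJ=2(I-kJ)-W_k+2kJ$, inequality \eqref{eq.weiss} can be written as
\[
rW_k'\ge(3+C_1r)W_k+Q_k+(2k-3-2C_1r)(I-kJ)-2C_1rkJ.
\]
Suppose that either $k=k_0(r)$, or $k\ge k_0(r)$ and $I\ge kJ$. In both cases the third term on the right is at least $-12C_1r|I-kJ|$. By \eqref{eq.CS} and Young's inequality, this is at least $-\frac12Q_k-Cr^2kJ$. For $r_0$ small we obtain
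\begin{equation}\label{eq.master}
rW_k'\ge(3+C_1r)W_k+\tfrac12Q_k-3C_1rkJ.
\end{equation}

First take $k=k_0(r)$. The function $\Psi:=I-G-k_0J$ satisfies
\[
r\Psi'=rW_k'+5C_1rJ\ge(3+C_1r)\Psi,
\]
so $r^{-3}e^{-C_1r}\Psi$ is nondecreasing. It tends to $0$ as $r\to0$, because $I,G,J=o(r^3)$ by Proposition~\ref{prop.dichotomy}. Hence $\Psi\ge0$, that is, $\cN\ge k_0$.

Now take $k=\cN(r)$, which is allowed since $I-kJ=G\ge0$. For this choice $W_k=0$ and $W_k'=J\cN'$, so \eqref{eq.master} becomes
\[
r\cN'+3C_1r\cN\ge\tfrac12q.
\]
Thus $e^{3C_1r}\cN$ is positive and has derivative at least $q/(2r)$. The remaining assertions follow.
\end{proof}

\subsection{The normalized blow-up}

\begin{theorem}\label{thm.profile}
Let $0\in\Sigma$. Then $N=\cN(0^+)$ is an integer, $N\ge2$, and \eqref{eq.degenerate} holds.
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $\sup\cN$.

\emph{Step I: the energy.} With $k=\cN(r)$, estimate \eqref{eq.CS} reads
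\[
\frac GJ+\Bigl|\frac{rJ'}J-2\cN\Bigr|\le C(\sqrt q+r).
\]
For fixed $R>1$, Proposition~\ref{prop.frequency} and the Cauchy--Schwarz inequality show that $\int_{r/R}^{Rr}(\sqrt{q(s)}+s)s^{-1}\dd s\to0$ as $r\to0$. Integrating $J'/J$, we obtain
\begin{equation}\label{eq.doubling}
J(sr)/J(r)\to s^{2N}\qquad\text{locally uniformly in }s\in(0,\infty).
\end{equation}
Since $G$ is nondecreasing, we also get $G(r)\log2\le\int_r^{2r}G(s)s^{-1}\dd s=o(J(r))$. Hence $I/J\to N$. Now $v_r=u(r\,\cdot)/\av{u^2}_r^{1/2}$ and $a,b=1+O(|x|)$. Therefore, for every $R>0$,
\begin{equation}\label{eq.norms}
\int_{B_R}|\nabla v_r|^2\to NR^{2N},\qquad\frac{G(Rr)}{\av{u^2}_r}\to0.
\end{equation}

\emph{Step II: the radial derivative.} As $v_r$ vanishes on $\{x_2\le0\}$, it is bounded in $W^{1,2}_\loc$ by \eqref{eq.norms}. Let $r_j\to0$ be such that $v_j:=v_{r_j}$ converges weakly in $W^{1,2}_\loc$ to some $v$. Then $v_j\to v$ in $L^2_\loc$ and in $L^2(\partial B_1)$. For $R>1$,
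\[
\int_{B_R\setminus B_{1/R}}\bigl(\dot v_r-\cN(r|x|)v_r\bigr)^2=\int_{1/R}^Rq(rs)\frac{J(rs)}{\av{u^2}_r}\,s\dd s\longrightarrow0
\]
by \eqref{eq.doubling} and the integrability of $q(r)/r$. Consequently
\begin{equation}\label{eq.radial}
\dot v_j\to Nv\qquad\text{strongly in }L^2_\loc(\R^2\setminus\{0\}).
\end{equation}
In particular $v=|x|^Nw(\theta)$. Here $w\in W^{1,2}(\mathbb S^1)$ is nonnegative, vanishes on $[\pi,2\pi]$, and satisfies $\int_0^\pi w^2=1$.

\emph{Step III: a linear equation for $w^2$.} Let $\varepsilon_r:=r^{-2}\av{u^2}_r$, so that $\nabla u(rx)=\varepsilon_r^{1/2}\nabla v_r(x)$. By \eqref{eq.norms}, $\varepsilon_r^{-1}(\lambda\gamma)(r\,\cdot)\to0$ in $L^1_\loc$. With $\widetilde T$ from \eqref{eq.reduced}, it follows that
\[
\varepsilon_r^{-1}\widetilde T(r\,\cdot)-\bigl(|\nabla v_r|^2\Id-2\nabla v_r\otimes\nabla v_r\bigr)\to0\qquad\text{in }L^1_\loc.
\]
The divergence of $\varepsilon_r^{-1}\widetilde T(r\,\cdot)$ is $r\varepsilon_r^{-1}(F_s-\lambda'\gamma)(r\,\cdot)\be_2$. It tends to zero in $L^1_\loc(\{x_2>0\})$, because $|F_s|\le C|\nabla u|^2$ and $r\lambda'(rx_2)\le C\lambda(rx_2)/x_2$. Hence
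\[
\dv\bigl(|\nabla v_j|^2\Id-2\nabla v_j\otimes\nabla v_j\bigr)\to0\qquad\text{in }\mathcal D'(\{x_2>0\}).
\]
In complex notation this says that $\bar\partial\bigl[(\partial_1v_j-i\partial_2v_j)^2\bigr]\to0$. Multiplying by the holomorphic function $(x_1+ix_2)^2$ gives
\[
\bar\partial\bigl[(\dot v_j-i\partial_\theta v_j)^2\bigr]\to0.
\]
Applying $\partial$ and taking imaginary parts, we obtain $\Delta(\dot v_j\,\partial_\theta v_j)\to0$ in $\mathcal D'(\{x_2>0\})$.

In this product, the first factor converges strongly by \eqref{eq.radial} and the second weakly. Its limit $Nv\,\partial_\theta v=\frac N2|x|^{2N}(w^2)'$ is therefore harmonic in $\{x_2>0\}$. This means that
\[
(w^2)'''+4N^2(w^2)'=0\qquad\text{in }\mathcal D'(0,\pi).
\]

\emph{Step IV: conclusion.} On $[0,\pi]$, the function $w^2$ is thus a linear combination of $1$, $\cos2N\theta$ and $\sin2N\theta$. Since $w(0)=0$, we have $w(\theta)^2\le\theta\int_0^\theta(w')^2=o(\theta)$ as $\theta\to0^+$. So $w^2$ is a multiple of $1-\cos2N\theta=2\sin^2N\theta$, and the multiple is nonzero. The condition $w(\pi)=0$ forces $N$ to be an integer, and $N\ge3/2$ gives $N\ge2$. The normalization of $w$ gives $v=\cP_N$.

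We have $|\nabla\cP_N|^2=\frac2\pi N^2|x|^{2N-2}$ a.e.\ in the upper half-plane, so $\int_{B_R}|\nabla\cP_N|^2=NR^{2N}$. By \eqref{eq.norms}, the convergence $v_j\to\cP_N$ is strong in $W^{1,2}_\loc$. The limit does not depend on the sequence, so $v_r\to\cP_N$.

Finally, let $\beta<\beta'<N$. By \eqref{eq.doubling}, $J(r/2)\le2^{-2\beta'}J(r)$ for small $r$, and iteration gives $J(r)=O(r^{2\beta'})$. Hence $r^{-\beta}u(r\,\cdot)=r^{-\beta}\av{u^2}_r^{1/2}v_r\to0$ in $W^{1,2}_\loc$.
\end{proof}

\begin{corollary}\label{cor.finite}
Every point of $\Sigma$ is isolated in $\Sigma$.
\end{corollary}

\begin{proof}
Otherwise we may assume that $0\in\Sigma$ and $r_jz\in\Sigma$, where $r_j\to0^+$ and $z\in\{\be_1,-\be_1\}$. Fix $\delta\in(0,1)$. Proposition~\ref{prop.frequency}, applied with center $r_jz$ and radius $\delta r_j$, gives $I\ge(\frac32-5C_1\delta r_j)J$ for that disc. We rescale and use $v_{r_j}\to\cP_N$ to obtain
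\[
\delta\int_{B_\delta(z)}|\nabla\cP_N|^2\ge\frac32\int_{\partial B_\delta(z)}\cP_N^2\dd\cH^1.
\]
As $\delta\to0$, the functions $\delta^{-1}\cP_N(z+\delta x)$ converge in $W^{1,2}(B_1)$ to $N\sqrt{2/\pi}\,x_2^+$. Hence $\int_{B_1}|\nabla x_2^+|^2\ge\frac32\int_{\partial B_1}(x_2^+)^2\dd\cH^1$. This is false, since both integrals equal $\pi/2$.
\end{proof}

\section{Nonexistence of degenerate points under topological hypotheses}

Consider the following property of the stagnation point $0$:
\begin{equation}\label{eq.fill}
\text{each compact subset of }\{x_2>0\}\text{ lies in }\{u_r>0\}\text{ for all small }r.
\end{equation}
We show that it never holds. We then show that it would hold at a degenerate point under the hypothesis of Theorem~\ref{thm.A} or Theorem~\ref{thm.C}.

\begin{lemma}\label{lem.barrier}
Property \eqref{eq.fill} fails.
\end{lemma}

\begin{proof}
Let
\[
\varphi:=|x|^{4/3}\Bigl(\frac14+\cos\frac43\Bigl(\theta-\frac\pi2\Bigr)\Bigr),\qquad
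V:=\Bigl\{x\ne0:\Bigl|\theta-\frac\pi2\Bigr|<\frac34\arccos\Bigl(-\frac14\Bigr)\Bigr\}.
\]
Then $\varphi=0$ on $\partial V$ and $\Delta\varphi=\frac49|x|^{-2/3}$ in $V$. Since $\arccos(-\frac14)<\frac{2\pi}3$, the set $\overline V\cap\partial B_1$ is a compact subset of $\{x_2>0\}$. If \eqref{eq.fill} holds, then $u>0$ on $(\overline V\cap\overline{B_r})\setminus\{0\}$ for small $r$. There $Lu=0$, where $L$ is the linear elliptic operator
\[
Lw:=a\,\Delta w+2A_t\,\nabla u\cdot D^2w\,\nabla u+A_s\,\partial_2w.
\]
As $|\nabla u|^2\le C_0|x|$, we have $L\varphi=\frac49|x|^{-2/3}+O(|x|^{1/3})>0$ in $V\cap B_r$ for small $r$.

Fix such an $r$, and choose $\varepsilon>0$ with $\varepsilon\varphi\le u$ on $\overline V\cap\partial B_r$. The function $\varepsilon\varphi-u$ is nonpositive on $\partial(V\cap B_r)$. It has no interior maximum, since $L(\varepsilon\varphi-u)>0$. Hence $u(0,x_2)\ge\varepsilon x_2^{4/3}$ for $0<x_2<r$, contrary to \eqref{eq.basic}.
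\end{proof}

\begin{lemma}\label{lem.curve}
If the free boundary is an embedded continuous curve near $0$, as in Theorem~\ref{thm.C}, then $0\notin\Sigma$.
\end{lemma}

\begin{proof}
By the Schoenflies theorem, every simple arc in the plane is mapped onto a segment by a homeomorphism of the plane \cite[Chs.~9--10]{Mo}. So $0$ has an open neighborhood $U\subset B_{r_0}$ such that $U\setminus\partial\{u>0\}$ has exactly two components, each containing $U\cap\partial\{u>0\}$ in its closure. On each component, $u$ is either positive or identically zero. One of them, $U_0$, meets $\{x_2<0\}$, so $u=0$ there. On the other $u>0$, because $0\in\partial\{u>0\}$.

On the connected open set $U_0$ we have $T=0$, and hence $\Phi=0$. By continuity, $\Phi=0$ on all of $U\cap\{u=0\}$. If $0\in\Sigma$, then $\Phi_r\to\frac12(x_2^+)^2$ locally uniformly. So on any compact subset of $\{x_2>0\}$ we have $\Phi_r>0$, and therefore $u_r>0$, for all small $r$. This contradicts Lemma~\ref{lem.barrier}.
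\end{proof}

\begin{lemma}\label{lem.components}
If $u$ is a subsonic weak solution and some neighborhood of $0$ meets only finitely many components of $\Omega\cap\{u=0\}$, then $0\notin\Sigma$.
\end{lemma}

\begin{proof}
Components are relatively closed, so all zeros of $u$ near $0$ lie in the component $Z$ that contains $0$. Suppose that $0\in\Sigma$, and fix a disc $B_{3d}(z)\Subset\{x_2>0\}$. Constants may depend on this disc.

We claim that for each small $r$ there is $s\in(d,2d)$ with $u_r>0$ on $\partial B_s(z)$. Granting this, the connected set $r^{-1}Z$ contains $0$ and avoids that circle, so it avoids $B_d(z)$. Then $u_r>0$ in $B_d(z)$ for small $r$. A finite covering gives \eqref{eq.fill}, which contradicts Lemma~\ref{lem.barrier}.

To prove the claim, note first that $\chi_r\to1$ in $L^1(B_{2d}(z))$. So the set of $s\in(d,2d)$ with $u_r\equiv0$ on $\partial B_s(z)$ has measure tending to zero. It remains to show the same for
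\[
E_r:=\Bigl\{s\in(d,2d):0=\min_{\partial B_s(z)}u_r<\max_{\partial B_s(z)}u_r\Bigr\}.
\]
At a regular free boundary point, $T_r$ vanishes on the air side and $\dv T_r$ is bounded, so $T_r\nu=0$ on the fluid side. As $\nabla u_r$ is normal there, \eqref{eq.expansion} gives $|\nabla u_r|^2=x_2+O(r)>d/2$ at all regular points in $B_{2d}(z)$, for small $r$.

The Lipschitz map $x\mapsto|x-z|$ sends $\cH^1$-null sets to null sets. Hence, for a.e.\ $s\in E_r$, the circle $\partial B_s(z)$ contains an arc in $\{u_r>0\}$ that ends at a regular point. For small $\varepsilon$, we have $|\nabla u_r|^2>d/2$ and, by the Lipschitz bound, $u_r<\varepsilon$ on a terminal piece of this arc of length $c\varepsilon$. Thus
\[
\liminf_{\varepsilon\to0}\frac1\varepsilon\int_{\partial B_s(z)\cap\{0<u_r<\varepsilon\}}a_r|\nabla u_r|^2\dd\cH^1\ge c\qquad\text{for a.e.\ }s\in E_r.
\]
Take $0\le\zeta\in C_c^\infty(B_{3d}(z))$ equal to $1$ on $B_{2d}(z)$. Fatou's lemma and Lemma~\ref{lem.identities}(i), with $\xi=\zeta\min\{u_r/\varepsilon,1\}$, yield
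\[
c|E_r|\le\liminf_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<u_r<\varepsilon\}}\zeta a_r|\nabla u_r|^2\le\int a_r|\nabla u_r||\nabla\zeta|.
\]
The right side tends to zero with $r$ by Proposition~\ref{prop.dichotomy}. This proves the claim.
\end{proof}

\section{Proofs of the main theorems}

After a horizontal translation, the preceding results apply at every point of $S$. Note also that $S$ is relatively closed in $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Lemma~\ref{lem.components} gives $\Sigma=\varnothing$, and Proposition~\ref{prop.dichotomy} gives the convergence. By Proposition~\ref{prop.tangent}, the relatively closed set $S$ consists of isolated points, so it is locally finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.B}]
Parts (ii) and (iii) are Proposition~\ref{prop.dichotomy} and Theorem~\ref{thm.profile}. An accumulation point of $S$ in $\Omega$ belongs to $S$, and hence to $\Sigma$ by Proposition~\ref{prop.tangent}. Together with Corollary~\ref{cor.finite}, this shows that $\Sigma$ has no accumulation point in $\Omega$. Both $\Sigma$ and $S\setminus\Sigma$ are discrete, so $S$ is at most countable.
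\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Take $x^0=0$. Lemma~\ref{lem.curve} gives $0\notin\Sigma$. The convergence and the isolation of $0$ follow from Propositions~\ref{prop.dichotomy} and~\ref{prop.tangent}. On each branch, $\sigma/|\sigma|$ is continuous and clusters only at $(\pm\sqrt3/2,1/2)$, so it converges to one of these two vectors.

Suppose that both branches had the same limit, say $(\sqrt3/2,1/2)$. For small $r$, the half-disc $B_r\cap\{x_1<0\}$ would then miss the free boundary. But it is connected, it contains zeros of $u$, and it contains points where $u>0$ because $u_r\to\ust$. This is impossible, so the two limits are distinct.
\end{proof}

\end{document}
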